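\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Zariski cancellation for enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Zariski cancellation fails for enveloping algebras of finite dimensional
complex Lie algebras without abelian direct summands. There are solvable counterexamples
in every dimension $n\geq 7$. For a two-step nilpotent Lie algebra $\mathfrak{n}$ of dimension $14$
we construct a one-parameter family of pairwise Morita inequivalent algebras $B$ with
$B[t]\cong U(\mathfrak{n})[t]$. Hence cancellation also fails for noncommutative
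Artin--Schelter regular algebras generated in degree one in characteristic zero.
On the positive side, we prove cancellation for all semi-simple Lie algebras and for the
Schr{\"o}dinger algebra.
\end{abstract}
\maketitle

\section{Introduction and description of the results}\label{s1}

An algebra $A$ is called {\em cancellative} if $A[t]\cong B[t]$ implies $A\cong B$ for every
algebra $B$. The Zariski cancellation problem asks whether polynomial algebras have this
property. Over $\C$ they do in one and two variables, see \cite{AEH,Fu,MS}, while in
positive characteristic they do not in three variables, see \cite{Gu}.

A systematic study of the problem for noncommutative analogues of polynomial algebras, in
particular for Artin--Schelter regular algebras, was begun by Bell and Zhang in \cite{BZ1}.
It was continued in \cite{LWZ,LuWZ,TVZ}, see also the survey \cite{HTW}. Over $\C$, cancellation
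is known for algebras with trivial center and for noncommutative affine domains of
Gelfand--Kirillov dimension two, see \cite{BZ1}. By \cite{TVZ}, it holds for noetherian
Artin--Schelter regular algebras of dimension three which are generated in degree one and satisfy
no polynomial identity, and also for enveloping algebras of non-abelian Lie algebras of dimension three.

This leaves the question whether $U(\mathfrak{g})$ is cancellative for an arbitrary finite
dimensional Lie algebra $\mathfrak{g}$. An abelian direct summand of $\mathfrak{g}$ brings in
the commutative problem, so the genuinely noncommutative question concerns Lie algebras
without such summands. As far as we know, this question has been open, and so has the corresponding
question for noncommutative Artin--Schelter regular algebras in characteristic zero which
are not polynomial extensions.

We answer both questions in the negative. Theorem~\ref{thmsolv} gives, for every $n\geq 7$,
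a centerless solvable Lie algebra of dimension $n$ whose enveloping algebra is not cancellative.
Theorem~\ref{thmnil} gives a two-step nilpotent Lie algebra $\mathfrak{n}$ of dimension $14$ and
algebras $B_{\lambda}$, $\lambda\in\C$, such that $B_{\lambda}[t]\cong U(\mathfrak{n})[t]$, while no two
of these algebras are Morita equivalent and none is Morita equivalent to $U(\mathfrak{n})$.
Thus the Morita version of cancellation, introduced in \cite{LuWZ}, fails as well.
The algebra $U(\mathfrak{n})$ is Artin--Schelter regular and generated in degree one.
Our proofs neither use nor decide the commutative case.

All our examples are obtained by dividing a Casimir element by a central element which is invertible
along the locus where the enveloping algebra degenerates. Twists of this kind are familiar
in affine geometry. Unimodular rows were applied to cancellation by Hochster in \cite{Ho}, and
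the works closest to ours are \cite{MJP,DMJP}, where units modulo a power of a coordinate
produce inequivalent embeddings of Danielewski surfaces and non-cancellative threefolds.
The solvable examples are reduced to a commutative statement of this type.
In the nilpotent examples the center and the locus of non-simple central quotients do not
change under the twist. There we detect the twist using the commutation relations modulo a power of
the commutator ideal.

Section~\ref{s2} sets up notation and describes the twisting construction.
The solvable examples are treated in Section~\ref{s3} and the nilpotent ones in Section~\ref{s4}.
Section~\ref{s5} proves cancellation for semi-simple Lie algebras and for the Schr{\"o}dinger
algebra, and lists what remains open.

\section{Twisting a central element}\label{s2}

\subsection{Notation}\label{s2.1}

We work over $\C$. Associative algebras are unital, and the variables of a polynomial extension are
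central. The center of an algebra $A$ is written $Z(A)$ and the enveloping algebra of a Lie algebra
$\mathfrak{g}$ is written $U(\mathfrak{g})$. All centers which appear below are finitely generated,
and by a {\em point} of $Z(A)$ we mean a maximal ideal $\mathfrak{p}$. The {\em fiber} of $A$ at
$\mathfrak{p}$ is the algebra $A/\mathfrak{p}A$. The zero algebra is considered neither prime nor simple.

\subsection{Morita equivalences}\label{s2.2}

We recall some standard facts. A Morita equivalence between $A$ and $B$ is given by an invertible
$B$-$A$-bimodule $P$. There is a unique isomorphism $\varphi:Z(A)\to Z(B)$ such that
\begin{equation}\label{eqmorita}
pa=\varphi(a)p\qquad\text{for all }p\in P,\ a\in Z(A).
\end{equation}
For an ideal $\mathfrak{a}$ of $Z(A)$, the bimodule $P/P\mathfrak{a}$ gives a Morita equivalence
between $A/\mathfrak{a}A$ and $B/\varphi(\mathfrak{a})B$. In particular, $\varphi$ matches
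the points with prime fibers, and it matches the points with simple fibers.

\subsection{The construction}\label{s2.3}

For an algebra $A$ and $c,u\in Z(A)$ put
\begin{displaymath}
A\langle c/u\rangle:=A[t]/(ut-c).
\end{displaymath}

\begin{proposition}\label{proptwist}
Let $c,u,w\in Z(A)$ and let $D$ be a locally nilpotent derivation of $A$ such that
\begin{displaymath}
D(u)=D(w)=0\quad\text{ and }\quad D(c)=uw-1.
\end{displaymath}
Then the algebra $B:=A\langle c/u\rangle$ has the following properties:
\begin{enumerate}[$($i$)$]
\item\label{twist.1} $B[s]\cong A[t]$.
\item\label{twist.2} $Z(B)=Z(A)[t]/(ut-c)$.
\item\label{twist.3} The fiber of $B$ at a point $\mathfrak{p}$ is isomorphic to the fiber
of $A$ at the preimage of $\mathfrak{p}$ in $Z(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $w$ is central, $D$ extends to a derivation $\partial$ of $A[t]$ with $\partial(t)=w$.
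It is locally nilpotent since $\partial^2(t)=0$. The central element $s:=ut-c$ satisfies
$\partial(s)=1$. Let $A_0$ be the kernel of $\partial$. If $\partial^{k+1}(a)=0$, then
$\partial^k(a)\in A_0$ and $a-\partial^k(a)s^k/k!$ is killed by $\partial^k$. By induction on $k$, every
element of $A[t]$ is a polynomial in $s$ with coefficients in $A_0$. Applying powers of $\partial$
shows that these coefficients are unique. Hence $A[t]=A_0[s]$ is a polynomial extension and
$A_0\cong A[t]/(s)=B$, which is claim~\eqref{twist.1}.

Taking centers, we get $Z(A)[t]=Z(A_0)[s]$, and factoring out $s$ gives claim~\eqref{twist.2}.
By claim~\eqref{twist.2}, the preimage of $\mathfrak{p}$ in $Z(A)[t]$ is a maximal ideal containing $s$.
It is generated by a point $\mathfrak{p}_0$ of $Z(A)$ and by $t-\tau$ for some $\tau\in\C$.
Therefore $B/\mathfrak{p}B\cong A/\mathfrak{p}_0A$.
\end{proof}

Note that $B$ is isomorphic both to a subalgebra and to a quotient of $A[t]$. So, if $A$ is the
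enveloping algebra of a finite dimensional Lie algebra, then $B$ is a finitely generated noetherian domain.

\section{Solvable Lie algebras}\label{s3}

\subsection{Definition}\label{s3.1}

Fix $n\geq 7$. Let $\mathfrak{r}_n$ be the Lie algebra with basis
$h,x,a_0,a_1,a_2,a_3,v$ and $b_1,\dots,b_{n-7}$, in which
\begin{displaymath}
\begin{array}{lll}
[h,x]=x,\quad & [h,a_i]=(3-i)a_i,\quad & [x,a_i]=a_{i-1}\ \ (i>0),\\[1mm]
{[h,v]}=-3v,\quad & [h,b_j]=\sqrt{2}\,b_j, &
\end{array}
\end{displaymath}
and all remaining pairs of basis elements commute. This Lie algebra is solvable. The centralizer of $h$
is spanned by $h$ and $a_3$, and no nonzero combination of these commutes with $x$. Hence
$\mathfrak{r}_n$ is centerless and, in particular, has no abelian direct summand.

In this section $U:=U(\mathfrak{r}_n)$, and $R\subset U$ is the polynomial algebra in the
$a_i$, $v$ and the $b_j$. Thus $U=\bigoplus_{i,j}Rx^ih^j$ is an iterated Ore extension of $R$ by derivations.

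\subsection{Casimir elements}\label{s3.2}

The element $x$ acts on $R$ as the derivation
$a_0\partial_{a_1}+a_1\partial_{a_2}+a_2\partial_{a_3}$. By the classical description of covariants of the
binary cubic, see \cite{GY}, the kernel of this derivation on $\C[a_0,a_1,a_2,a_3]$ is generated by
$a_0$ and the polynomials
\begin{displaymath}
c_2:=a_1^2-2a_0a_2,\quad c_3:=a_1^3-3a_0a_1a_2+3a_0^2a_3,\quad
c_4:=\frac{c_3^2-c_2^3}{a_0^2}.
\end{displaymath}
The elements $a_0,c_2,c_3,c_4$ have $h$-weights $3,4,6,6$, respectively. Put
\begin{displaymath}
q:=a_0v,\qquad c:=c_3v^2,\qquad d:=c_4v^2,\qquad F:=c^2-q^2d=c_2^3v^4.
\end{displaymath}

\begin{lemma}\label{lemcenter1}
The center of $U$ is the polynomial algebra $\C[q,c,d]$.
\end{lemma}

\begin{proof}
Write a central element as $\sum r_{ij}x^ih^j$ with $r_{ij}\in R$. Since $v$ commutes with $R$ and $x$,
while $hv=v(h-3)$, commutation with $v$ forces $r_{ij}=0$ for $j>0$. Since $[x^i,a_1]=ia_0x^{i-1}$,
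commutation with $a_1$ then forces $r_{i0}=0$ for $i>0$. Hence $Z(U)$ is spanned by the monomials
of $h$-weight zero in $a_0,c_2,c_3,c_4,v$ and the $b_j$. Such a monomial contains no $b_j$, and the
exponent of $c_2$ in it is divisible by $3$. It is therefore a monomial in $q,c,d,F$, and so
$Z(U)=\C[q,c,d]$. As $a_0,c_2,c_3,v$ are algebraically independent, so are $q,c,F$, and hence so are $q,c,d$.
\end{proof}

\subsection{Fibers}\label{s3.3}

\begin{lemma}\label{lemfiber1}
Let $\mathfrak{p}$ be a point of $Z(U)$ at which $q$ does not vanish. The fiber of $U$ at $\mathfrak{p}$ is
prime if and only if $F$ does not vanish at $\mathfrak{p}$.
\end{lemma}

\begin{proof}
Denote the values of $q,c,F$ at $\mathfrak{p}$ by $\dot q,\dot c,\dot F$. As $\dot q\neq0$, the ideal
$\mathfrak{p}$ is generated by $q-\dot q$, $c-\dot c$ and $F-\dot F$, and both $a_0$ and $v$ are invertible in
$\overline{R}:=R/\mathfrak{p}R$. After inverting $a_0$ we may replace the variables $a_2,a_3$ by $c_2,c_3$.
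Eliminating $v$ and $c_3$, and putting $y:=c_2v$, we obtain
\begin{displaymath}
\overline{R}\cong\C[a_0^{\pm1},a_1,y,b_1,\dots,b_{n-7}]/(\dot q\,y^3-\dot F a_0).
\end{displaymath}
The fiber is the iterated Ore extension $\bigoplus_{i,j}\overline{R}x^ih^j$. If $\dot F\neq0$, then
$\overline{R}\cong\C[y^{\pm1},a_1,b_1,\dots,b_{n-7}]$ is a domain, and hence so is the fiber.
If $\dot F=0$, then $y\neq0$ and $y^3=0$. Since $[x,y]=0$ and $[h,y]=y$, the element $y$ then generates a
nonzero nilpotent ideal of the fiber.
\end{proof}

\subsection{Two inequivalent polynomials}\label{s3.4}

Put $u:=1+q$ and $F':=u^2t^2-q^2d\in\C[q,t,d]$. The next lemma is a variant of the inequivalence results
of \cite{MJP,DMJP}, and we include a proof for the precise form which we need. It uses
the following theorem of Makar-Limanov, see \cite{ML}: if $k\geq2$ and $\deg f\geq 2$, then every locally nilpotent
derivation of $\C[X,Y,T]/(X^kY-f(T))$ kills $X$.

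\begin{lemma}\label{lemumbrella}
There is no isomorphism $\varphi:\C[q,c,d]\to\C[q,t,d]$ such that $\varphi(F)=\alpha F'$ with $\alpha\in\C^{\times}$.
\end{lemma}

\begin{proof}
Assume that $\varphi$ exists. We first show that $\varphi(q)\in\C^{\times}q$.

The derivation $E:=q^2\partial_t+2u^2t\,\partial_d$ of $\C[q,t,d]$ is locally nilpotent and kills $q$ and $F'$.
As $\C[q^{\pm1},t,d]=\C[q^{\pm1},t,F']$, its kernel is $\C[q^{\pm1},F']\cap\C[q,t,d]$. This intersection
equals $\C[q,F']$ because $F'\equiv t^2$ modulo $q$. The same argument with $u$ replaced by $1$ shows that $\C[q,F]$ is
the kernel of a derivation of $\C[q,c,d]$, so it is algebraically closed in $\C[q,c,d]$.

The locally nilpotent derivation $\varphi^{-1}E\varphi$ kills $F$. Hence it restricts to each surface
$q^2d=c^2-\mu$ with $\mu\in\C^{\times}$, where it kills $q$ by Makar-Limanov's theorem. The union of these surfaces is
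dense, so $\varphi^{-1}E\varphi(q)=0$. Thus $\varphi(\C[q,F])\subset\C[q,F']$. Both algebras have
transcendence degree two and the smaller one is algebraically closed in $\C[q,t,d]$, so they coincide.
Consequently,
\begin{displaymath}
\varphi(q)=\beta q+f(F')
\end{displaymath}
for some $\beta\in\C^{\times}$ and some polynomial $f$. For each of the two maps $(q,F)$ and $(q,F')$ from $\C^3$ to $\C^2$,
the preimage of a point is disconnected exactly when this point has the form $(0,\mu)$ with $\mu\neq0$.
As $\varphi$ matches such points, $f(\mu)=0$ for all $\mu\neq0$. Therefore $\varphi(q)=\beta q$.

The equality $\varphi(F)=\alpha F'$ now reads
\begin{equation}\label{equmbrella}
\varphi(c)^2-\beta^2q^2\varphi(d)=\alpha(u^2t^2-q^2d).
\end{equation}
Let $\gamma^2=\alpha$. Then $q^2$ divides $(\varphi(c)-\gamma ut)(\varphi(c)+\gamma ut)$, while $q$ does not divide
both factors. Changing the sign of $\gamma$, if necessary, and using \eqref{equmbrella}, we find
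$k\in\C[q,t,d]$ such that
\begin{displaymath}
\varphi(c)=\gamma ut+q^2k,\qquad \beta^2\varphi(d)=\alpha d+2\gamma utk+q^2k^2.
\end{displaymath}
Since $\varphi$ is an isomorphism and $\varphi(q)=\beta q$, the Jacobian determinant of $\varphi(c),\varphi(d)$ with respect
to $t,d$ is a constant. However, modulo the ideal $(t,q^2)$ this determinant equals
$\alpha\gamma\beta^{-2}(1+q)$, a contradiction.
\end{proof}

\subsection{Failure of cancellation}\label{s3.5}

\begin{theorem}\label{thmsolv}
Let $n\geq7$ and $B:=U(\mathfrak{r}_n)\langle c/(1+q)\rangle$. Then $B[t]\cong U(\mathfrak{r}_n)[t]$, but
$B$ is not Morita equivalent to $U(\mathfrak{r}_n)$. In particular, $U(\mathfrak{r}_n)$ is not cancellative.
\end{theorem}

\begin{proof}
The linear form on $\mathfrak{r}_n$ which sends $a_3$ to $-\frac13$ and all other basis elements to zero
vanishes on $[\mathfrak{r}_n,\mathfrak{r}_n]$. Hence it extends to a derivation $D$ of $U$, which is locally nilpotent.
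We have $D(q)=0$ and $D(c)=-q^2=(1+q)(1-q)-1$. So Proposition~\ref{proptwist} applies with $w=1-q$.
It gives the first claim and shows that $Z(B)=\C[q,t,d]$, the image of $F$ in $Z(B)$ being $F'$.

Assume that $U$ and $B$ are Morita equivalent and let $\varphi:Z(U)\to Z(B)$ be the induced isomorphism.
The polynomials $F$ and $F'$ are irreducible, being linear in $d$ with coprime coefficients.
By Lemma~\ref{lemfiber1}, the fibers of $U$ are not prime on a dense subset of the surface $F=0$.
By Lemma~\ref{lemfiber1} and Proposition~\ref{proptwist}\eqref{twist.3}, the fibers of $B$ are prime
wherever $qF'\neq0$. Hence $\varphi(F)$ is a scalar multiple of $q$ or of $F'$. The first case is impossible
since the surface $F=0$ is singular at the origin. The second one is excluded by Lemma~\ref{lemumbrella}.
\end{proof}

\section{Nilpotent Lie algebras}\label{s4}

\subsection{A skew-symmetric matrix}\label{s4.1}

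Let $S:=\C[z_1,z_2,z_3]$ and $\mathfrak{m}:=(z_1,z_2,z_3)$. We use the following matrix, which belongs to a series of
examples of Buchsbaum and Eisenbud, see \cite{BE}:
\begin{displaymath}
\omega:=\begin{pmatrix}
0&z_1&0&0&z_3\\
-z_1&0&z_2&z_3&0\\
0&-z_2&0&z_1&0\\
0&-z_3&-z_1&0&z_2\\
-z_3&0&0&-z_2&0
\end{pmatrix}.
\end{displaymath}
The Pfaffians of its principal $4\times4$ submatrices, taken with alternating signs, form the row
\begin{displaymath}
\pi=(\pi_1,\dots,\pi_5):=(z_2^2,\ -z_1z_3,\ z_1z_2+z_3^2,\ -z_2z_3,\ z_1^2),
\end{displaymath}
and $\pi\omega=0$. Let $I\subset S$ be the ideal generated by the $\pi_i$. Every cubic monomial other than $z_3^3$ is
divisible by one of $\pi_1,\pi_2,\pi_4,\pi_5$, and $z_3^3=z_3\pi_3+z_2\pi_2$. Hence
\begin{equation}\label{eqcube}
\mathfrak{m}^3\subset I.
\end{equation}
In particular, for every nonzero $\zeta\in\C^3$ we have $\pi(\zeta)\neq0$, so the matrix $\omega(\zeta)$ has rank $4$.

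\begin{lemma}\label{lemrigid}
Let $\tau\in S$ be a linear form and let $M$ be a $5\times5$ matrix of linear forms such that
\begin{displaymath}
M\omega+\omega M^{T}=0\quad\text{ and }\quad \pi M=\tau\pi.
\end{displaymath}
Then $\tau=0$.
\end{lemma}

\begin{proof}
By \eqref{eqcube}, multiplication by $\pi$ maps the $15$-dimensional space of columns of linear forms onto the
$10$-dimensional space of cubic forms. The five columns of $\omega$ lie in the kernel. They are
linearly independent over $\C$, as the null space of $\omega$ over the fraction field of $S$ is spanned by
$\pi^T$ and so contains no nonzero constant vector. Hence they form a basis of the kernel.

From $\pi(M-\tau\,\mathrm{Id})=0$ we therefore get $M=\tau\,\mathrm{Id}+\omega K$ for some complex matrix $K$.
With $L:=K-K^T$, the first assumption becomes
\begin{displaymath}
\omega L\omega=-2\tau\omega.
\end{displaymath}
Choose $\zeta\neq0$ with $\tau(\zeta)=0$. Then $L$ maps the $4$-dimensional image of $\omega(\zeta)$ into the
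$1$-dimensional kernel of $\omega(\zeta)$, so $L$ has rank at most $2$. If $\tau$ were nonzero, evaluation at a point
where $\tau$ does not vanish would show that $L$ has rank at least $4$. Hence $\tau=0$.
\end{proof}

\subsection{Definition}\label{s4.2}

Let $\Omega$ be the block diagonal $11\times11$ matrix with blocks
\begin{displaymath}
\omega,\qquad
\begin{pmatrix}0&z_1\\-z_1&0\end{pmatrix},\qquad
\begin{pmatrix}0&z_2\\-z_2&0\end{pmatrix},\qquad
\begin{pmatrix}0&z_3\\-z_3&0\end{pmatrix}.
\end{displaymath}
Let $\mathfrak{n}$ be the two-step nilpotent Lie algebra with basis $y_1,\dots,y_{11}$, $z_1,z_2,z_3$, in which the $z_i$
are central and $[y_a,y_b]=\Omega_{ab}$. The columns of $\Omega$ are linearly independent over $\C$. So the center of
$\mathfrak{n}$ equals $[\mathfrak{n},\mathfrak{n}]$, and $\mathfrak{n}$ has no abelian direct summand.
In this section $U:=U(\mathfrak{n})$.

Symmetrization identifies $U$, as an $S$-module, with the polynomial algebra $S[y_1,\dots,y_{11}]$. Under this
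identification the product of $G$ and $H$ in $U$ is given by the Moyal formula
\begin{displaymath}
\sum_{k\geq0}\frac{1}{2^kk!}\sum_{a_1,b_1,\dots,a_k,b_k}\Omega_{a_1b_1}\cdots\Omega_{a_kb_k}\,
(\partial_{a_1}\cdots\partial_{a_k}G)(\partial_{b_1}\cdots\partial_{b_k}H),
\end{displaymath}
where $\partial_a:=\partial/\partial y_a$. The terms with even $k$ are symmetric in $G$ and $H$. Therefore
$[y_a,H]=\sum_b\Omega_{ab}\partial_bH$ and, in general,
\begin{equation}\label{eqmoyal}
[G,H]\equiv\sum_{a,b}\Omega_{ab}\,(\partial_aG)(\partial_bH)\pmod{\mathfrak{m}^3U}.
\end{equation}

\subsection{Casimir element and fibers}\label{s4.3}

Put $c:=\pi_1y_1+\dots+\pi_5y_5\in U$, and let $\Pi$ be the row $\pi$ extended by six zeros.

\begin{lemma}\label{lemcenter2}
\begin{enumerate}[$($i$)$]
\item\label{center2.1} The center of $U$ is the polynomial algebra $S[c]$.
\item\label{center2.2} The fiber of $U$ at a point is simple if and only if $z_1z_2z_3$ does not vanish at this point.
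\end{enumerate}
\end{lemma}

\begin{proof}
An element $H\in U$ is central if and only if its gradient is annihilated by $\Omega$. Over the fraction field of $S$
the null space of $\Omega$ is spanned by $\Pi^T$. So $H$ is central if and only if it is a polynomial in the linear form $c$
with coefficients in that field. As the $\pi_i$ have no common factor, Gauss' lemma, applied to each homogeneous
component in the $y_a$, shows that these coefficients lie in $S$. The powers of $c$ are the same for both
products, so we obtain claim~\eqref{center2.1}.

Specialize $(z_1,z_2,z_3)$ to $\zeta\in\C^3$. If $\zeta=0$, then $U$ becomes $\C[y_1,\dots,y_{11}]$ and $c$ becomes zero,
so no fiber over $\zeta$ is simple. If $\zeta\neq0$, then $U$ becomes the tensor product of a Weyl algebra and the symmetric
algebra of the null space of $\Omega(\zeta)$, and $c$ becomes a nonzero vector in this null space.
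The null space has dimension $1+2r$, where $r$ is the number of zero coordinates of $\zeta$. Hence each fiber over $\zeta$
is a polynomial extension of a Weyl algebra in $2r$ variables. It is simple exactly when $r=0$.
\end{proof}

\subsection{Twisted forms}\label{s4.4}

For a linear form $\ell\in S$ put
\begin{displaymath}
B(\ell):=U\langle c/(1+\ell)\rangle.
\end{displaymath}
In particular, $B(0)=U$.

\begin{lemma}\label{lemforms}
We have $B(\ell)[s]\cong U[t]$ and $Z(B(\ell))=S[t]$, where $c=(1+\ell)t$. The fiber of $B(\ell)$ at a point is simple
if and only if $z_1z_2z_3$ does not vanish at this point.
\end{lemma}

\begin{proof}
By \eqref{eqcube} we can write $\ell^3=\pi_1r_1+\dots+\pi_5r_5$ with linear forms $r_i\in S$. The linear map which sends
$y_i$ to $r_i$, for $i\leq5$, and all other basis elements to zero is a derivation of $\mathfrak{n}$ with square zero.
It extends to a locally nilpotent derivation $D$ of $U$ which kills $S$ and satisfies
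\begin{displaymath}
D(c)=\ell^3=(1+\ell)(1-\ell+\ell^2)-1.
\end{displaymath}
It remains to apply Proposition~\ref{proptwist} and Lemma~\ref{lemcenter2}.
\end{proof}

\subsection{Recovering the twist}\label{s4.5}

Let $\Gamma$ be the group of automorphisms of $S$ of the form
\begin{displaymath}
z_i\mapsto\alpha_iz_{\sigma(i)},\qquad\text{where }\ \alpha_i\in\C^{\times},\quad \alpha_1\alpha_2=\alpha_3^2,
\end{displaymath}
and $\sigma$ is a permutation of $\{1,2,3\}$ with $\sigma(3)=3$.

\begin{proposition}\label{propinv}
If $B(\ell)$ and $B(\ell')$ are Morita equivalent, then $\ell$ and $\ell'$ lie in the same $\Gamma$-orbit.
\end{proposition}

\begin{proof}
Let $P$ be an invertible $B(\ell')$-$B(\ell)$-bimodule and let $\varphi:S[t]\to S[t']$ be the induced isomorphism of
centers, where $c=(1+\ell)t$ in $B(\ell)$ and $c=(1+\ell')t'$ in $B(\ell')$. By Lemma~\ref{lemforms}, $\varphi$ matches the
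two hypersurfaces $z_1z_2z_3=0$. Hence $\varphi(z_i)=\alpha_iz_{\sigma(i)}$ for some $\alpha_i\in\C^{\times}$ and some
permutation $\sigma$. In particular, $\varphi(S)=S$, and therefore
\begin{equation}\label{eqaffine}
\varphi(t)\in\beta t'+S\qquad\text{for some }\beta\in\C^{\times}.
\end{equation}

Both $1+\ell$ and $1+\ell'$ are invertible in $\overline{S}:=S/\mathfrak{m}^4$. So the quotients of
$B(\ell)$ and $B(\ell')$ by the ideals generated by $\mathfrak{m}^4$ are both equal to $\overline{U}:=U/\mathfrak{m}^4U$, and
$\overline{P}:=P/\mathfrak{m}^4P$ is an invertible bimodule over $\overline{U}$. Its reduction modulo $\mathfrak{m}$ is an invertible
bimodule over $\C[y_1,\dots,y_{11}]$. As a left module, this reduction is projective with commutative endomorphism algebra, so
it has rank one and hence is free. The left module $\overline{P}$ is projective and the ideal $\mathfrak{m}\overline{U}$ is
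nilpotent. Therefore $\overline{P}$ is free on one generator $e$. The rule $ea=\Phi(a)e$ now defines an automorphism $\Phi$
of $\overline{U}$. By \eqref{eqmorita} and \eqref{eqaffine}, it agrees with $\varphi$ on $\overline{S}$ and satisfies
\begin{equation}\label{eqPhic}
\Phi(c)\in\beta\,\frac{1+\varphi(\ell)}{1+\ell'}\,c+\overline{S}.
\end{equation}

Regard each $\Phi(y_a)$ as an element of $\overline{S}[y_1,\dots,y_{11}]$. Let $g$ be the matrix over $\overline{S}$
whose entry $g_{ab}$ is the coefficient of the monomial $y_b$ in $\Phi(y_a)$. Modulo $\mathfrak{m}$, this is the Jacobian matrix at the
origin of an automorphism of $\C[y_1,\dots,y_{11}]$, so it is invertible. Thus we may write
\begin{displaymath}
g\equiv g_0(\mathrm{Id}+N)\pmod{\mathfrak{m}^2},
\end{displaymath}
where $g_0\in\mathrm{GL}_{11}(\C)$ and $N$ is a matrix of linear forms. Put $\tau:=\varphi(\ell)-\ell'$.
Take the terms of degree zero in the variables $y_1,\dots,y_{11}$ in the relations
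$[\Phi(y_a),\Phi(y_b)]=\varphi(\Omega_{ab})$, using \eqref{eqmoyal}, and the terms of degree one in \eqref{eqPhic}. This gives
\begin{displaymath}
g\Omega g^T\equiv\varphi(\Omega)\pmod{\mathfrak{m}^3},\qquad
\varphi(\Pi)g\equiv\beta(1+\tau)\Pi\pmod{\mathfrak{m}^4}.
\end{displaymath}
The entries of $\Omega$ and $\varphi(\Omega)$ are linear forms, while those of $\Pi$ and $\varphi(\Pi)$ are quadratic forms.
Comparing components of degree two in the first congruence, and of degrees two and three in the second one, we obtain
\begin{equation}\label{eqthree}
N\Omega+\Omega N^T=0,\qquad \varphi(\Pi)g_0=\beta\Pi,\qquad \Pi N=\tau\Pi.
\end{equation}
As $\Omega$ is block diagonal, the first and the third of these equalities show that the upper left $5\times5$ block of $N$
satisfies the assumptions of Lemma~\ref{lemrigid}. Hence $\tau=0$, that is, $\varphi(\ell)=\ell'$.

It remains to check that the restriction of $\varphi$ to $S$ belongs to $\Gamma$. By the second equality in \eqref{eqthree}, the
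linear span of the $\pi_i$ is contained in its image under $\varphi$, and so it is $\varphi$-stable. This span contains
$z_1^2$ and $z_2^2$ but not $z_3^2$, which forces $\sigma(3)=3$. It contains both $z_1z_2+z_3^2$ and its image
$\alpha_1\alpha_2z_1z_2+\alpha_3^2z_3^2$, which forces $\alpha_1\alpha_2=\alpha_3^2$.
\end{proof}

\subsection{Failure of cancellation}\label{s4.6}

For $\lambda\in\C$ put $B_{\lambda}:=B(z_1+\lambda z_2+z_3)$.

\begin{theorem}\label{thmnil}
\begin{enumerate}[$($i$)$]
\item\label{nil.1} $B_{\lambda}[t]\cong U(\mathfrak{n})[t]$ for all $\lambda\in\C$.
\item\label{nil.2} No $B_{\lambda}$ is Morita equivalent to $U(\mathfrak{n})$.
\item\label{nil.3} If $B_{\lambda}$ and $B_{\mu}$ are Morita equivalent, then $\lambda=\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Claim~\eqref{nil.1} is contained in Lemma~\ref{lemforms}. Claim~\eqref{nil.2} follows from Proposition~\ref{propinv}, since
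$U(\mathfrak{n})=B(0)$ and $\Gamma$ fixes the zero form. On linear forms $\ell_1z_1+\ell_2z_2+\ell_3z_3$ with $\ell_3\neq0$
the function $\ell_1\ell_2/\ell_3^2$ is $\Gamma$-invariant. Its value at $z_1+\lambda z_2+z_3$ is $\lambda$, so
Proposition~\ref{propinv} also gives claim~\eqref{nil.3}.
\end{proof}

\subsection{Consequences}\label{s4.7}

Grade $U(\mathfrak{n})$ by $\deg y_a=1$ and $\deg z_i=2$. The enveloping algebra of a finite dimensional positively graded Lie
algebra $\mathfrak{g}$ is well known to be a noetherian Artin--Schelter regular domain of global dimension $\dim\mathfrak{g}$.
Hence Theorem~\ref{thmnil} implies:

\begin{corollary}\label{corAS}
There is a complex noetherian Artin--Schelter regular domain which is generated in degree one, has no nonzero central
element of degree one, and is not cancellative.
\end{corollary}

By \cite{BZ2}, if $A$ and $B$ are connected graded algebras, finitely generated in degree one, and $A$ has no nonzero central
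element of degree one, then $A[t]\cong B[t]$ implies $A\cong B$. Corollary~\ref{corAS} shows that the assumption
on $B$ cannot be dropped, even if $A$ is regular.

\begin{corollary}\label{corinv}
The automorphism group of $U(\mathfrak{n}\oplus\C)$ has uncountably many conjugacy classes of involutions.
\end{corollary}

\begin{proof}
Identify $U(\mathfrak{n}\oplus\C)=U(\mathfrak{n})[t]$ with $B_{\lambda}[s]$ and let $\theta_{\lambda}$ be the involution
which fixes $B_{\lambda}$ and sends $s$ to $-s$. The quotient by the ideal generated by all $\theta_{\lambda}(a)-a$ is
$B_{\lambda}$. Conjugate involutions have isomorphic quotients, so the $\theta_{\lambda}$ are pairwise non-conjugate by
Theorem~\ref{thmnil}\eqref{nil.3}.
\end{proof}

\section{Lie algebras for which cancellation holds}\label{s5}

\subsection{A criterion}\label{s5.1}

An algebra $A$ is called {\em strongly cancellative} if $A[t_1,\dots,t_m]\cong B[s_1,\dots,s_m]$ implies $A\cong B$, for all
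$m$ and $B$. The following is a form of the Makar-Limanov criterion used in \cite{BZ1,LWZ}.

\begin{lemma}\label{lemML}
Let $Z:=Z(A)$ be a finitely generated domain. Assume that, for each $m$, all locally nilpotent derivations of
$A[t_1,\dots,t_m]$ kill $Z$. Then $A$ is strongly cancellative.
\end{lemma}

\begin{proof}
Identify $A[t_1,\dots,t_m]$ with $B[s_1,\dots,s_m]$. Taking centers, we get $Z[t_1,\dots,t_m]=Z(B)[s_1,\dots,s_m]$. The derivations
$\partial/\partial s_i$ kill $Z$, so $Z\subset Z(B)$. These two algebras have the same transcendence degree, and $Z$ is
algebraically closed in $Z[t_1,\dots,t_m]$. Hence $Z=Z(B)$. Let $f_i\in Z$ be the image of $t_i$ under the $Z$-algebra
homomorphism $Z[s_1,\dots,s_m]\to Z$ which kills all $s_j$. Its kernel is generated by the $s_j$, and it is also generated by
the $t_i-f_i$. Therefore $B\cong A[t_1,\dots,t_m]/(t_1-f_1,\dots,t_m-f_m)\cong A$.
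\end{proof}

\subsection{Semi-simple Lie algebras}\label{s5.2}

\begin{proposition}\label{propss}
If $\mathfrak{g}$ is semi-simple, then $U(\mathfrak{g})$ is strongly cancellative.
\end{proposition}

\begin{proof}
Let $\partial$ be a locally nilpotent derivation of $\widetilde{U}:=U(\mathfrak{g})[t_1,\dots,t_m]$ and let
$f\in Z(U(\mathfrak{g}))$. Let $J_k$ be the intersection of the annihilators of all simple $\widetilde{U}$-modules of dimension at most
$k$. This ideal is stable under all automorphisms, in particular under $\exp(\tau\partial)$ for $\tau\in\C$, and hence under $\partial$.
Each such module is a simple $\mathfrak{g}$-module on which the $t_i$ act by scalars, and $\mathfrak{g}$ has only finitely many
simple modules of dimension at most $k$. So there is a nonzero polynomial $p$ without multiple roots such that $p(f)\in J_k$. Then
$p'(f)\partial(f)\in J_k$. As $p'(f)$ is invertible modulo $J_k$, we get $\partial(f)\in J_k$.

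Finite dimensional $\mathfrak{g}$-modules are completely reducible and separate the elements of $U(\mathfrak{g})$, see
\cite[Theorem~2.5.7]{Di}. Hence $\bigcap_kJ_k=0$. Thus $\partial(f)=0$ and Lemma~\ref{lemML} applies.
\end{proof}

\subsection{The Schr{\"o}dinger algebra}\label{s5.3}

Let $\mathfrak{s}$ be the Schr{\"o}dinger algebra, that is, the semi-direct product of $\mathfrak{sl}_2$ with the three-dimensional
Heisenberg algebra, and let $z$ span its center. We need two results from \cite[Subsections~5.3 and~6.4]{DLMZ}. First,
$Z(U(\mathfrak{s}))$ is a polynomial algebra $\C[z,\mathtt{c}]$. Second, for the generator $\mathtt{c}$ chosen there, the fiber at a point
with $z\neq0$ is non-simple if and only if one of the polynomials
\begin{displaymath}
f_k:=\mathtt{c}-\left(k^2-\tfrac14\right)z,\qquad k=1,2,\dots,
\end{displaymath}
vanishes at this point.

\begin{proposition}\label{propschr}
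The algebra $U(\mathfrak{s})$ is strongly cancellative.
\end{proposition}

\begin{proof}
Let $\partial$ be a locally nilpotent derivation of $U(\mathfrak{s})[t_1,\dots,t_m]$. The automorphisms $\exp(\tau\partial)$ act on the
affine space of points of the center and preserve the set $\Sigma$ of points with non-simple fibers. This set contains a dense open
subset of each hyperplane $H_k:=\{f_k=0\}$, and it is contained in the union of all $H_k$ and the hyperplane $z=0$. An irreducible complex
variety is not a countable union of proper subvarieties. Hence each $\exp(\tau\partial)$ maps $H_k$ onto one of these countably many
hyperplanes. So the stabilizer of $H_k$ is an infinite Zariski closed subgroup of $\C$, and therefore equals $\C$. It follows that
$\partial(f_k)\in\C f_k$, and local nilpotency gives $\partial(f_k)=0$. As $f_1$ and $f_2$ generate $\C[z,\mathtt{c}]$,
Lemma~\ref{lemML} applies.
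\end{proof}

\subsection{On the remaining cases}\label{s5.4}

By \cite{BZ1,TVZ} and Theorem~\ref{thmsolv}, the smallest dimension of a non-abelian Lie algebra with non-cancellative enveloping algebra
lies between $4$ and $7$. We have not determined it. We also do not know whether cancellation can fail for a perfect Lie algebra.

\end{document}
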